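\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathbf{A}}
\DeclareMathOperator{\Cg}{Cg}

\title[A short proof of strict 1-affine completeness]
{A short proof that Mal'cev algebras with (SC1) and (AB2)
are strictly 1-affine complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rossi, extending work of Aichinger and Idziak, proved that in a finite
Mal'cev algebra with (SC1) and (AB2) every unary congruence-preserving
partial function is the restriction of a polynomial. We give a short proof
directly from the Mal'cev identities and the term condition. It uses no tame
congruence theory, no modules and no structure theory of congruence lattices.
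It also works in infinite algebras, for functions with finite domain. We
prove the converse for congruence regular algebras in the same generality.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, ``polynomial'' means polynomial function. An algebra $\A$ is a
\emph{Mal'cev algebra} if it has a polynomial $d$ with
$d(x,y,y)=x=d(y,y,x)$. A function $f\colon T\to A$, where $T\subseteq A$, is
\emph{compatible} if, for all $s,t\in T$, every congruence containing $(s,t)$
contains $(f(s),f(t))$. The algebra is \emph{locally strictly $1$-affine
complete} if every compatible function with finite domain is the restriction
of a unary polynomial. For finite algebras one omits the word ``locally''.

A congruence $\theta$ is \emph{strictly meet irreducible} if there is a least
congruence $\theta^+$ strictly above it. We consider the following two
conditions. The commutator $[\cdot,\cdot]$ and the centralizer
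$(\cdot:\cdot)$ are recalled in Section~\ref{sec:def}.
\begin{itemize}
\item[(SC1)] $(\theta:\theta^+)\le\theta^+$ for every strictly meet
irreducible congruence $\theta$.
\item[(AB2)] If $\beta$ covers $\alpha$ in the congruence lattice and
$[\beta,\beta]\le\alpha$, then each $\beta$-class contains at most two
$\alpha$-classes.
\end{itemize}

\subsection*{Previous results}
Condition (SC1) is due to Idziak and S{\l}omczy\'nska \cite{IS}. Aichinger
and Idziak \cite[Theorem~1.3]{AI} proved that a finite expanded group is
strictly $1$-affine complete if and only if it satisfies (SC1) and (AB2).
The main theorem of Rossi \cite[Theorem~1.3]{R} says that these conditions
are sufficient in every finite Mal'cev algebra. He also proved that they are
necessary in a finite Mal'cev algebra that is \emph{congruence regular},
meaning that two congruences with a common class are equal
\cite[Theorem~1.4]{R}.

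Rossi's proof of sufficiency, the only earlier one we know, occupies Sections
2--8 of \cite{R}. It is an induction over quotients by homogeneous
congruences, whose lattice theory is taken from \cite{AM}. The induction step
coordinatizes abelian congruence classes by matrix modules, using Jacobson's
density theorem. It then constructs polynomial retractions onto these
classes, using tame congruence theory and part of the proof of
\cite[Theorem~24]{IS}. Further inductions reduce the problem to vector spaces
over $\mathrm{GF}(2)$, where a result of \cite{AI} applies. The recent work of
Aichinger, Kapl and Rossi \cite{AKR} on the related interpolation of
type-preserving functions also works with homogeneous congruences, tame
quotients and matrix modules.

\subsection*{What is new}
Our main contribution is a proof of Rossi's theorem that needs none of these
tools and relies on no cited result. It does not need finiteness either.

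\begin{theorem}\label{thm:main}
Every Mal'cev algebra with \textup{(SC1)} and \textup{(AB2)} is locally
strictly $1$-affine complete. In particular, every finite Mal'cev algebra
with \textup{(SC1)} and \textup{(AB2)} is strictly $1$-affine complete.
\end{theorem}

The proof is in Section~\ref{sec:main}. A minimal counterexample
$f\colon T\to A$ yields one strictly meet irreducible congruence $\theta_t$
for each $t\in T$. These congruences have a common centralizer, and $T$ lies
in one of its classes. By (SC1) and (AB2), that class has at most two elements
modulo each $\theta_t$. A polynomial that agrees with $f$ at two suitable
points is then forced to agree with $f$ modulo $\theta_t$ at every $t$, and
this is a contradiction.

Section~\ref{sec:conv}, which is not needed for Theorem~\ref{thm:main}, gives
a short proof of the converse. So the characterizations in \cite{AI} and
\cite{R} also extend to infinite algebras.

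\begin{theorem}\label{thm:char}
For a congruence regular Mal'cev algebra $\A$, finite or infinite, the
following are equivalent.
\begin{enumerate}
\item[(i)] $\A$ is locally strictly $1$-affine complete.
\item[(ii)] Every compatible function defined on at most four points is the
restriction of a polynomial.
\item[(iii)] $\A$ satisfies \textup{(SC1)} and \textup{(AB2)}.
\end{enumerate}
\end{theorem}

\subsection*{Origin of the ideas}
Passing to a maximal relation that omits a given tuple is the method of
critical relations of Kearnes and Szendrei \cite[Section~2]{KS}; see also
\cite[Section~2.3.1]{B}. Statements \eqref{eq:sat}--\eqref{eq:cent} below are
elementary forms of parts of their structure theory, and we prove them
directly. Our ``lifts'' correspond to Zhuk's bridges \cite{Z}, which Willard
\cite{W} relates to centralizers. What we add is the application to a
relation containing the constants and the identity function, and the
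two-point argument that finishes the proof. The test function in
Section~\ref{sec:conv} is a variant of those in \cite{AI} and
\cite[Section~9]{R}.

\section{Conventions}\label{sec:def}

Let $\A$ have a Mal'cev polynomial $d$. We add all constants to the basic
operations, which changes neither polynomials nor congruences. A subuniverse
of a power $\A^T$ is then a set of functions $T\to A$ that contains the
constant functions and is closed under pointwise application of polynomials.

We use Mal'cev's observation that \emph{every subuniverse of $\A^2$ is a
congruence}. Indeed, it is reflexive, and if it contains $(a,b)$ and $(b,c)$,
then it contains
\[
d\bigl((a,a),(a,b),(b,b)\bigr)=(b,a)
\quad\text{and}\quad
d\bigl((a,b),(b,b),(b,c)\bigr)=(a,c).
\]
In particular, $\{(p(s),p(t)) : p\text{ a unary polynomial}\}$ is a congruence
containing $(s,t)$. Hence \emph{a compatible function can be interpolated by a
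polynomial at any two points}.

We write $a\equiv_\alpha b$ for $(a,b)\in\alpha$, and use the same notation
componentwise for tuples. For congruences $\alpha,\beta$, the
\emph{centralizer} $(\alpha:\beta)$ is the set of pairs $(a,b)$ that satisfy
the \emph{term condition}
\[
p(a,\bar c)\equiv_\alpha p(a,\bar e)
\iff
p(b,\bar c)\equiv_\alpha p(b,\bar e)
\]
for all polynomials $p$ and all tuples $\bar c\equiv_\beta\bar e$. It is an
equivalence relation preserved by unary polynomials, hence a congruence, and
it contains $\alpha$. The \emph{commutator} $[\gamma,\beta]$ is the least
congruence $\delta$ with $\gamma\le(\delta:\beta)$. These are the standard
notions \cite[Section~4.13]{MMT}. In \cite{R}, the centralizer is described as
the largest $\gamma$ with $[\gamma,\beta]\le\alpha$. It is well known that this
is the same congruence; the short verification is at the start of
Section~\ref{sec:conv}.

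\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Suppose that $f\colon T\to A$ is compatible and is not the restriction of a
polynomial, with $T$ finite and as small as possible. By two-point
interpolation, $|T|\ge3$. The restrictions of unary polynomials to $T$ form a
subuniverse of $\A^T$ that omits $f$. Enlarge it to a subuniverse $R$ that is
maximal with $f\notin R$. (If $A$ is infinite, use Zorn's lemma.) By the
minimality of $T$, for each $t\in T$ there is $g_t\in R$ that agrees with $f$
off $t$, that is, on $T\setminus\{t\}$.

\subsection*{Step 1: a strictly meet irreducible congruence at each point}
For $t\in T$ put
\[
\theta_t=\{(x(t),y(t)) : x,y\in R\text{ agree off }t\}.
\]
This is a subuniverse of $\A^2$, hence a congruence. We write $\equiv_t$ for
$\equiv_{\theta_t}$. If $u,v\in R$ agree off $t$ and $x\in R$ has $x(t)=u(t)$,
then $d(x,u,v)\in R$ is the function $x$ with its value at $t$ changed to
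$v(t)$. Changing one value at a time, we obtain:
\begin{equation}\label{eq:sat}
\text{If $x\in R$, $y\in A^T$ and $x(t)\equiv_t y(t)$ for all $t\in T$,
then $y\in R$.}
\end{equation}
For distinct $s,t\in T$ this has the following consequence:
\begin{equation}\label{eq:link}
\text{If $x,y\in R$ agree off $\{s,t\}$, then }\quad
x(s)\equiv_s y(s)\iff x(t)\equiv_t y(t).
\end{equation}
Indeed, if $x(s)\equiv_s y(s)$, then changing the value of $x$ at $s$ to
$y(s)$ gives an element of $R$ that agrees with $y$ off $t$. The other
direction is symmetric.

Since $f\notin R$, \eqref{eq:sat} shows that $(g_t(t),f(t))\notin\theta_t$. We
claim that this pair lies in every congruence $\gamma>\theta_t$. The set
\[
R'=\{y\in A^T : \text{some $x\in R$ agrees with $y$ off $t$ and has }
x(t)\equiv_\gamma y(t)\}
\]
is a subuniverse containing $R$. For $(a,b)\in\gamma\setminus\theta_t$, the
function with value $b$ at $t$ and $a$ elsewhere lies in $R'\setminus R$. So
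$f\in R'$ by maximality. A witness $x$ for this agrees with $g_t$ off $t$, so
$g_t(t)\equiv_t x(t)\equiv_\gamma f(t)$, as claimed. Thus $\theta_t$ is
strictly meet irreducible, and $\theta_t^+$ is generated by $\theta_t$ and
$(g_t(t),f(t))$.

Given distinct $s,t\in T$, a \emph{lift} of a pair $(c,e)\in A^2$ is a pair of
functions $u,v\in R$ that agree off $\{s,t\}$ and satisfy $(u(t),v(t))=(c,e)$
and $(u(s),v(s))\in\theta_s^+$. The pairs that have a lift form a subuniverse
of $\A^2$, hence a congruence. It contains $\theta_t$ by the definition of
$\theta_t$. It also contains $(g_t(t),f(t))$, which has the lift $(g_t,g_s)$.
Therefore:
\begin{equation}\label{eq:lift}
\text{Every pair in $\theta_t^+$ has a lift.}
\end{equation}

\subsection*{Step 2: all $\theta_t$ have the same cover}
Put $\nu_t=(\theta_t:\theta_t^+)$. We show that for $x,y\in R$ and distinct
$s,t\in T$,
\begin{equation}\label{eq:cent}
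(x(s),y(s))\in\nu_s\ \Longrightarrow\ (x(t),y(t))\in\nu_t.
\end{equation}
Let $p$ be a polynomial and let $\bar c,\bar e$ be tuples congruent modulo
$\theta_t^+$. Choose a lift $(u_i,v_i)$ of each $(c_i,e_i)$. The functions
$p(x,\bar u)$ and $p(x,\bar v)$ lie in $R$ and agree off $\{s,t\}$, and so do
$p(y,\bar u)$ and $p(y,\bar v)$. Hence
\begin{align*}
p(x(t),\bar c)\equiv_t p(x(t),\bar e)
&\iff p(x(s),\bar u(s))\equiv_s p(x(s),\bar v(s))\\
&\iff p(y(s),\bar u(s))\equiv_s p(y(s),\bar v(s))\\
&\iff p(y(t),\bar c)\equiv_t p(y(t),\bar e).
\end{align*}
The first and last equivalences are \eqref{eq:link}, and the middle one is the
term condition for $(x(s),y(s))\in\nu_s$. This proves \eqref{eq:cent}.

We apply \eqref{eq:cent} three times.
\begin{itemize}
\item Taking $x$ and $y$ constant shows that all $\nu_t$ equal one congruence
$\nu$.
\item The identity function and the constant function with value $s$ agree at
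$s$, so $t\equiv_\nu s$ for all $t\in T$. Thus $T$ lies in a single
$\nu$-class $C$.
\item For $s\ne t$, the functions $g_t$ and $g_s$ agree at a third point of
$T$, so $g_t(t)\equiv_\nu g_s(t)=f(t)$. As $\theta_t\le\nu$, this gives
$\theta_t^+\le\nu$, and hence $[\theta_t^+,\theta_t^+]\le\theta_t$.
\end{itemize}
Now (SC1) and (AB2) yield, for every $t\in T$:
\begin{equation}\label{eq:two}
\text{$\theta_t^+=\nu$, and each $\nu$-class contains at most two
$\theta_t$-classes.}
\end{equation}

\subsection*{Step 3: two points determine the rest}
Call a unary polynomial $p$ \emph{flat} if $p(C)$ lies in one
$\theta_t$-class. This does not depend on $t$. To see this, suppose that
$p(C)$ lies in one $\theta_s$-class, where $s\neq t$, and let $c,e\in C$. By
\eqref{eq:two} and \eqref{eq:lift}, the pair $(c,e)$ has a lift $(u,v)$. Since
$u$ agrees with the constant $c$ at $t$, \eqref{eq:cent} gives $u(s)\in C$.
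Likewise $v(s)\in C$. So $p(u(s))\equiv_s p(v(s))$, and \eqref{eq:link} gives
$p(c)\equiv_t p(e)$.

Next we observe:
\begin{equation}\label{eq:rigid}
\text{If $p,q$ are not flat and agree at a point of $C$, then
$p(t)\equiv_t q(t)$ for all $t\in T$.}
\end{equation}
Indeed, $p$ and $q$ map $C$ into the same $\nu$-class $D$, and they induce
nonconstant maps $C/\theta_t\to D/\theta_t$. By \eqref{eq:two}, these maps are
bijections between two-element sets. They agree at one element, so they are
equal.

Finally, fix $r\in T$. The constant function with value $f(r)$ lies in $R$ and
$f$ does not, so by \eqref{eq:sat} there is $s\in T$ with
$f(r)\not\equiv_s f(s)$. Let $q$ be a polynomial that agrees with $f$ at $r$
and $s$. Then $q$ is not flat. Given any $t\in T$, choose $w\in\{r,s\}$ with
$f(t)\not\equiv_s f(w)$, and let $p$ be a polynomial that agrees with $f$ at
$t$ and $w$. Then $p$ is not flat and $p(w)=q(w)$, so \eqref{eq:rigid} gives
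\[
f(t)=p(t)\equiv_t q(t).
\]
This holds for all $t\in T$, and $q|_T\in R$. By \eqref{eq:sat}, $f\in R$, a
contradiction. \qed

\section{The converse}\label{sec:conv}

We first verify two standard facts about Mal'cev algebras. First, congruences
permute: if $x\equiv_\alpha y\equiv_\beta z$, then
$x\equiv_\beta d(x,y,z)\equiv_\alpha z$. Second,
\[
[\gamma,\beta]\le\alpha\iff\gamma\le(\alpha:\beta).
\]
The implication $\Leftarrow$ holds by definition. For $\Rightarrow$, let
$a\equiv_\gamma b$, $\bar c\equiv_\beta\bar e$ and
$p(a,\bar c)\equiv_\alpha p(a,\bar e)$. The polynomial
$h(x,\bar y)=d(p(x,\bar y),p(a,\bar y),p(a,\bar c))$ satisfies
$h(a,\bar c)=h(a,\bar e)$, so
\[
p(b,\bar c)=h(b,\bar c)\equiv_{[\gamma,\beta]}h(b,\bar e)
\equiv_\alpha p(b,\bar e).
\]
Exchanging $a$ and $b$ gives the other half of the term condition.

One lemma now gives both (SC1) and (AB2). We write $\Cg(x,y)$ for the
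congruence generated by $(x,y)$.

\begin{lemma}\label{lem:four}
Let $\A$ be a Mal'cev algebra satisfying condition \textup{(ii)} of
Theorem~\ref{thm:char}. Let $\alpha<\beta\le\gamma\le(\alpha:\beta)$ be
congruences such that every congruence $\delta$ with $\alpha<\delta\le\gamma$
contains $\beta$. If $(o,a)\in\beta\setminus\alpha$, then
$o/\gamma=o/\alpha\cup a/\alpha$.
\end{lemma}

\begin{proof}
Write $\equiv$ for $\equiv_\alpha$. Let $b\in o/\gamma$ with $b\not\equiv o$,
and put $c=d(a,o,b)$. Then $c\equiv_\beta b$. We claim that $c\equiv o$.

Suppose not. Then $\alpha\vee\Cg(o,c)$ contains $\beta$, and hence contains
$(o,b)$. By permutability there is $b'\equiv b$ with $(o,b')\in\Cg(o,c)$.
Similarly $\alpha\vee\Cg(o,b')$ contains $\beta$, so there is $a'\equiv a$
with
\[
(o,a')\in\Cg(o,b')\le\Cg(o,c).
\]
None of $a',b',c$ equals $o$. The function that fixes $o$ and sends $a',b',c$
to $a'$ is therefore well defined and compatible. Let $p$ be a polynomial
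extending it, and put $h(x,y)=p(d(y,o,x))$. Then
\[
h(b,o)=p(b)\equiv p(b')=p(c)=h(b,a).
\]
Since $(b,o)\in(\alpha:\beta)$ and $o\equiv_\beta a$, the term condition gives
$h(o,o)\equiv h(o,a)$. Thus $o=p(o)\equiv p(a)\equiv p(a')=a'\equiv a$, which
is false. This proves the claim.

The claim also applies with $a$ in place of $b$, so
$d(a,o,b)\equiv o\equiv d(a,o,a)$. Moreover
$b\equiv_\beta c\equiv o\equiv_\beta a$, and $(a,o)\in(\alpha:\beta)$. The term
condition for $d(x,o,y)$ now gives $b=d(o,o,b)\equiv d(o,o,a)=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The implication (iii)$\Rightarrow$(i) is Theorem~\ref{thm:main}, and
(i)$\Rightarrow$(ii) is trivial. Assume (ii). Lemma~\ref{lem:four} with
$\gamma=\beta$ gives (AB2). For (SC1), let $\theta$ be strictly meet
irreducible and put $\nu=(\theta:\theta^+)$. If $\nu=\theta$, there is nothing
to prove. Otherwise $\nu\ge\theta^+$. Choose
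$(o,a)\in\theta^+\setminus\theta$ and apply the lemma to
$(\alpha,\beta,\gamma)=(\theta,\theta^+,\nu)$. It gives $o/\nu=o/\theta^+$, so
$\nu=\theta^+$ by congruence regularity.
\end{proof}

Regularity was used only in the last line. It cannot be dropped.

\begin{example}
Let $A$ be the disjoint union of two copies $A_0,A_1$ of $\mathbb Z_2$. Let
$\nu$ be the equivalence relation with classes $A_0$ and $A_1$, and let $\mu$
be the one whose only nonsingleton class is $A_1$. The operations of $\A$ are
all those that preserve $\mu$ and $\nu$ and are affine on each product of
$\nu$-classes. They form a clone containing the constants. It contains a
Mal'cev operation: let $d(x,y,z)=x+y+z$ if the three arguments lie in one
$\nu$-class, and otherwise let $d(x,y,z)$ be the argument that is alone in its
class.

Every map $\mathbb Z_2\to\mathbb Z_2$ is affine, so every unary map preserving
$\mu$ and $\nu$ is an operation of $\A$. Every compatible partial function
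extends to such a map: make it constant on each $\nu$-class not contained in
its domain. So $\A$ is strictly $1$-affine complete. On the other hand, all
maps $A\to A_1$ are operations, so $\mu$ is the least congruence above the
equality relation $0$. Since polynomials are affine on products of
$\nu$-classes, $(0:\mu)\ge\nu>\mu$. Hence (SC1) fails.
\end{example}

\end{document}
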